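\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cm}{\operatorname{cmaj}}

\title{The second class particle in the scaling limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{abstract}
Rahman and Vir\'ag showed that the trajectory of a second class particle in tasep has a competition interface of the directed landscape as its KPZ scaling limit. We give a short proof under the same hypotheses. The only limit theorem we assume for the discrete model is the convergence of point-to-point last passage times on compact sets. General initial conditions are handled by Burke's property and the crossing of two paths, with no further estimates on passage times. We also derive their formula for the direction of the interface without using infinite geodesics.
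\end{abstract}

\section{Introduction}

Picture a crystal growing upward from a rough line. Every new site descends from one point of the line, so the descendants of the left half and of the right half meet along a random frontier. In the totally asymmetric simple exclusion process (tasep), this frontier is drawn by a 2nd class particle. What does it look like from far away?

Rahman and Vir\'ag \cite{RV} answered this question: it is the corresponding frontier in the directed landscape. This paper gives a short proof of their theorem.

We begin with the landscape. A {\bf site} is a point $p=(z,k)\in\Z^2$ with $z+k$ even, and $k_p=k$ is its row. The sites carry independent exponential weights $\omega_p$ of mean 1. A directed path takes steps $(\pm1,1)$. Let $L(p;q)$ be the largest total weight of a directed path from $p$ to $q$, or $-\infty$ if there is none.

Fix a sequence $N=N_n\to\infty$ and write $\bar p=(z/(2N^2),\,k/N^3)$. Dauvergne and Vir\'ag \cite[Theorem 1.7 and Corollary 16.1]{DV} couple a copy of the weights for each $n$ with the {\bf directed landscape} $\La(y,s;x,t)$ so that, almost surely,
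\begin{equation}\label{e:DV}
\frac{L(p;q)-2(k_q-k_p)}{2N}=\La(\bar p;\bar q)+o(1),
\end{equation}
uniformly for $(\bar p;\bar q)$ in any compact subset of $\{(y,s;x,t):s<t\}$. We work in this coupling throughout.

\subsection{Competition interfaces}

An {\bf initial condition} is an upper semicontinuous function $\hh:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, with $\hh(y)\le c(1+|y|)$ for some $c>0$. Its {\bf competition function} on $\Hp=\R\times(0,\infty)$ is
$$
d(q)=\sup_{y\ge0}\{\hh(y)+\La(y,0;q)\}-\sup_{y\le0}\{\hh(y)+\La(y,0;q)\}.
$$
The {\bf interface} is {\bf uniquely defined} if for every $t>0$ there is a real number $I(t)$ such that
\begin{equation}\label{e:unique}
d(x,t)<0\ \text{ for }x<I(t),\qquad d(x,t)>0\ \text{ for }x>I(t).
\end{equation}

Let $B$ be a two-sided Brownian motion with $\EE B(1)^2=2$. The origin is an {\bf interior reference point} if $\hh$ is finite somewhere in $(-\infty,0)$ and somewhere in $(0,\infty)$. It is {\bf non-polar} if for every $a>0$, almost surely, $0$ does not maximize $\hh+B$ over $[-a,a]$. Points where $\hh=-\infty$ do not count as maximizers. These notions are from \cite{RV}.

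\subsection{The 2nd class particle in tasep}

In tasep, each particle on $\Z$ exchanges places at rate 1 with a hole immediately to its right. A 2nd class particle acts as a particle towards holes and as a hole towards particles.

Consider a sequence of configurations with one 2nd class particle, placed at the origin. Let $X^n(t)$ be its position at time $t$ in the $n$-th system. The initial height function has $h_n(0)=0$, and $h_n(z+1)-h_n(z)$ is $1$ if there is a hole at $z$ and $-1$ otherwise. Interpolate linearly and set
$$
\hh_n(y)=-\frac{h_n(2N^2y)}{N},\qquad \XX^n(t)=\frac{X^n(2N^3t)}{2N^2}.
$$
We make two assumptions.
\begin{description}
\item[(H1)] $\hh_n$ converges to an initial condition $\hh$ in the hypograph sense. That is, $\limsup\hh_n(y_n)\le\hh(y)$ whenever $y_n\to y$, and for every $y$ there are $y_n\to y$ with $\hh_n(y_n)\to\hh(y)$.
\item[(H2)] There is a $c>0$ such that $\hh_n(y)\le c(1+|y|)$ for all $n$ and $y$.
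\end{description}

\begin{thm}[Limit of the 2nd class particle]\label{t:main}
Assume (H1) and (H2). Assume also that the interface $I$ of $\hh$ is almost surely uniquely defined; this holds whenever $0$ is a non-polar interior reference point. Then $I$ is continuous, and $\XX^n\to I$ in law, uniformly on compact subsets of $(0,\infty)$.
\end{thm}

This is \cite[Theorem 6.1]{RV} with $\varepsilon_n=N^{-2}$, together with the uniqueness criterion that gives \cite[Theorem 1.4]{RV}.\footnote{Theorem 1.4 there is the case of locally uniform convergence, written in terms of particle positions. To match the normalization of Theorem 6.1, its $n$ should be read as $N^2$ in the hypothesis and as $N^3$ in the conclusion, and its growth condition as a lower bound on the positions.}

The same point of view gives a direct proof of \cite[Theorem 1.2]{RV}. Write $\cm(f)$ for the least concave majorant of $f$.

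\begin{thm}[Direction of the interface]\label{t:dir}
Let $0$ be a non-polar interior reference point of an initial condition satisfying $\hh(y)\le b-a|y|$ for some $a,b>0$. Then $I(t)/t$ converges almost surely as $t\to\infty$, and the limit has the law of $-\frac12\cm(\hh+B)'(0)$.
\end{thm}

Theorem \ref{t:dir} is proved in Section \ref{s:dir} and is not used for Theorem \ref{t:main}. We do not revisit the results of \cite{RV} on infinite geodesics or on absolute continuity.

\subsection{Earlier work and the plan of the proof}

The description of tasep by last passage percolation is due to Rost \cite{Ro}. Ferrari and Pimentel \cite{FP}, and then Ferrari, Martin and Pimentel \cite{FMP}, identified the 2nd class particle with a time-changed competition interface. Ferrari, Ghosal and Nejjar \cite{FGN} used this to find its fluctuations at a shock. We start from the same identification, as does \cite{RV}.

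The proof in \cite{RV} is the only one of Theorem \ref{t:main} that we know. Ferrari and Nejjar \cite{FN} express the 2nd class particle through two height functions in the basic coupling, and Aggarwal, Corwin and Hegde \cite{ACH} prove joint convergence of such height functions from general initial data. That suggests another approach to the law at finitely many times, but it rests on considerably more than \eqref{e:DV}.

Our argument is simpler than that of \cite{RV} in three places.

\emph{Localization.} The main difficulty is that \eqref{e:DV} says nothing about paths that start far away. In \cite{RV} this is dealt with by strengthening the tightness theory for growing interfaces in \cite[Sections 15 and 16]{DV}. Lemma \ref{l:loc} replaces all of that. In a stationary model, a geodesic arriving from far away would force a steep increment near its endpoint, and stationary increments are not steep.

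Comparison with stationary models is a standard method; see Cator and Groeneboom \cite{CG}, Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS} and Pimentel \cite{Pi}. Linearly growing data are dominated by random walks with drift in \cite{ACH}. Usually one first proves a quantitative bound on exit points and then compares increments. Here the known increments control the exit point.

\emph{Passing to the limit.} We follow the starting point of a single geodesic. We do not need to split the initial condition into two systems, to prove convergence of tasep height functions, or to find a rate for the time change.

\emph{The limiting interface.} Its uniqueness is derived in \cite{RV} from a theory of ordering and uniqueness of geodesics. We observe instead that an interval of ties at any time forces a tie at a rational point.

\section{What we need from the landscape}\label{s:facts}

Besides \eqref{e:DV}, the proof of Theorem \ref{t:main} uses three standard facts.
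\begin{description}
\item[(L1)] Almost surely, $\La$ is continuous on $\{s<t\}$ and satisfies $\La(p;q)\ge\La(p;v)+\La(v;q)$. Any two points with increasing times are joined by a geodesic, which is a continuous path along which this inequality is an equality \cite[Section 10 and Lemma 13.2]{DOV}.
\item[(L2)] There is a finite random $C$ such that for all $x,y$ and $s<t$,
$$
\Big|\La(y,s;x,t)+\frac{(x-y)^2}{t-s}\Big|\le C(1+|x|+|y|+|s|+|t|)^{1/2}.
$$
This is a weak form of \cite[Corollary 10.7]{DOV}.
\item[(L3)] For fixed $q\in\Hp$, the process $y\mapsto\La(y,0;q)$ is a rescaled parabolic Airy process. The law of its increments on a compact interval is absolutely continuous with respect to that of $B$ \cite[Proposition 4.1]{CH}.
\end{description}

Fix an initial condition $\hh$. For $q\in\Hp$, let $H(q)$ be the maximum of $y\mapsto\hh(y)+\La(y,0;q)$ and let $A(q)$ be the set of maximizers. By (L2) and upper semicontinuity, $A(q)$ is non-empty and compact. It follows that
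\begin{equation}\label{e:sign}
d(q)>0\iff A(q)\subset(0,\infty),\qquad d(q)<0\iff A(q)\subset(-\infty,0).
\end{equation}
Maximizers are inherited along geodesics:
\begin{equation}\label{e:inherit}
\text{if $y\in A(q)$ and $v\in\Hp$ lies on a geodesic from $(y,0)$ to $q$, then $y\in A(v)$.}
\end{equation}
Indeed, $\La(y',0;v)\le\La(y',0;q)-\La(v;q)$ for every $y'$, with equality at $y'=y$.

\section{Competition interfaces}\label{s:int}

Suppose $\hh$ is finite somewhere on each closed half-line, as it must be for \eqref{e:unique} to hold. By (L2), both suprema in $d(q)$ may be restricted to a bounded set of $y$, locally uniformly in $q$. So $d$ is continuous.

A uniquely defined interface is therefore continuous. For $\eta>0$, the values $d(I(t)\pm\eta,s)$ keep their signs when $s$ is near $t$, and then $|I(s)-I(t)|\le\eta$.

\begin{prop}[Uniqueness criterion]\label{p:unique}
If $0$ is a non-polar interior reference point of $\hh$, then the interface is almost surely uniquely defined.
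\end{prop}

\begin{proof}
\emph{The zeros of $d(\cdot,t)$ form an interval.} Let $y\le0\le y'$ and $x<x'$. A geodesic from $(y,0)$ to $(x',t)$ meets a geodesic from $(y',0)$ to $(x,t)$. Exchanging their final parts gives
$$
\La(y,0;x',t)+\La(y',0;x,t)\le\La(y,0;x,t)+\La(y',0;x',t).
$$
Add $\hh(y)+\hh(y')$ and take suprema to get $d(x,t)\le d(x',t)$.

Choose $y_0>0$ with $\hh(y_0)$ finite. As $x\to\infty$, (L2) shows that the supremum over $y\le0$ is at most $-x^2/t+O(\sqrt x)$. The supremum over $y\ge0$ is at least $-x^2/t+2xy_0/t-O(\sqrt x)$. So $d(x,t)\to\infty$, and likewise $d(x,t)\to-\infty$ as $x\to-\infty$. Hence for every $t$ the zeros of $d(\cdot,t)$ form a non-empty compact interval.

\emph{Almost surely no rational point is a zero.} Fix $q$. If $d(q)=0$, then $A(q)$ contains $0$ or has points on both sides of $0$. The first event has probability zero by (L3) and non-polarity. On the second, for some integer $m\geq2$, the maxima of $\hh+\La(\cdot,0;q)$ over $[-m,-1/m]$ and $[1/m,m]$ are finite and equal. With $B$ in place of $\La(\cdot,0;q)$, the difference of these maxima is $B(1/m)-B(-1/m)$ plus an independent variable, so it is almost surely non-zero. By (L3) the second event also has probability zero.

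\emph{The interval is a point.} Suppose $d(x_1,t)=d(x_2,t)=0$ with $x_1<x_2$. Choose $y_1\ge0$ in $A(x_1,t)$ and $y_2\le0$ in $A(x_2,t)$, and let $\gamma_i$ be a geodesic from $(y_i,0)$ to $(x_i,t)$. By continuity there is a rational $s\in(0,t)$ with $\gamma_1(s)<\gamma_2(s)$. By \eqref{e:sign} and \eqref{e:inherit},
$$
d(\gamma_1(s),s)\ge0\ge d(\gamma_2(s),s).
$$
Since $d(\cdot,s)$ is non-decreasing, it vanishes on $[\gamma_1(s),\gamma_2(s)]$. So $d$ has a rational zero, a contradiction.
\end{proof}

\section{The 2nd class particle}\label{s:particle}

We drop the index $n$ from discrete objects when no confusion can arise.

\subsection{The particle and the roots of geodesics}

This subsection proves the correspondence of \cite{FP,FMP} in the form that we need.

Replace the 2nd class particle by a hole at $-1$ and a particle at $0$, moving everything on its left by one step. Follow this pair in an ordinary tasep. It steps right past a hole, ${\circ}{\bullet}{\circ}\to{\circ}{\circ}{\bullet}$, and left past a particle, ${\bullet}{\circ}{\bullet}\to{\circ}{\bullet}{\bullet}$, each at rate 1. These are the rules of a 2nd class particle, so we may take $X^n(t)$ to be the position of the particle in the pair.

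The replacement changes the height function by at most 2, so (H1) and (H2) still hold, with a larger $c$. From now on $h=h_n$ is the new height function. It has a peak at the origin: $h(0)=0$ and $h(\pm1)=-1$.

Let $b_z=(z,h(z))$ be the sites on the graph of $h$, and let $p_z=(z,h(z)+2)$ be the sites just above it. Since $h$ is 1-Lipschitz, a directed path that starts above the graph stays above it. We take $N>c$. Then (H2) gives $h(z)\ge-cN-|z|/2$, so only finitely many sites above the graph can reach any given site.

Set $g=0$ on the graph, and above it define
\begin{equation}\label{e:rec}
g(z,k)=\omega_{(z,k)}+\max\{g(z-1,k-1),\,g(z+1,k-1)\}.
\end{equation}
Fill each site $q$ at time $g(q)$. Along the top of the filled region, valleys then turn into peaks independently at rate 1. This is the height function of tasep \cite{Ro}.

The marked pair is a peak. After $k$ jumps it sits at a site $(\xi_k,k)$, with $\xi_0=0$, and it moves to whichever of the sites $(\xi_k\pm1,k+1)$ is filled first. Thus
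\begin{equation}\label{e:time}
X^n(t)=\xi_k\quad\text{for }\tau_k\le t<\tau_{k+1},\qquad\text{where }\tau_k=g(\xi_k,k).
\end{equation}

For $q$ above the graph, \eqref{e:rec} gives $g(q)=\max_zL(p_z;q)$. Distinct paths almost surely have distinct weights, so there is a unique maximizer $Z(q)$, which we call the {\bf root} of $q$. A site that has a predecessor above the graph inherits its root from the predecessor with the larger value of $g$.

\begin{lem}[Crossing]\label{l:cross}
Let $z\le z'$, and let $q$ lie to the left of $q'$ in the same row. Then
$$
L(p_z;q')+L(p_{z'};q)\le L(p_z;q)+L(p_{z'};q').
$$
In particular, roots are non-decreasing along rows.
\end{lem}

\begin{proof}
Take a path from $p_z$ to $q'$ and a path from $p_{z'}$ to $q$. Since $|h(z')-h(z)|\le z'-z$, the first is weakly to the left of the second in the lowest row that both visit. It ends to the right, so the two share a site. Exchange their final parts there.

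If $Z(q')<Z(q)$, the inequality with $z=Z(q')$ and $z'=Z(q)$ would contradict the uniqueness of roots.
\end{proof}

\begin{lem}[The particle separates the roots]\label{l:sep}
Let $k\ge0$ and let $(z,k+1)$ be a site above the graph. Its root is negative if $z<\xi_k$ and positive if $z>\xi_k$.
\end{lem}

\begin{proof}
We use induction on $k$. By Lemma \ref{l:cross}, it suffices to check the two sites $(\xi_k\pm1,k+1)$, both of which lie above the graph.

Since $h(z)\ge-|z|$, no $p_z$ with $z\le0$ can reach $(1,1)$, and no $p_z$ with $z\ge0$ can reach $(-1,1)$. This settles $k=0$.

Assume the claim for $k$, and by symmetry suppose $\xi_{k+1}=\xi_k+1$. Then $g(\xi_k-1,k+1)>g(\xi_k+1,k+1)$. So $(\xi_{k+1}-1,k+2)$ inherits the negative root of $(\xi_k-1,k+1)$. The site $(\xi_{k+1}+1,k+2)$ inherits its root from a site to the right of $\xi_k$ in row $k+1$, and that root is positive.
\end{proof}

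\subsection{Distant starting points do not compete}

Write
$$
y_z=\frac{z}{2N^2},\qquad F(z;q)=\frac{L(p_z;q)-2k_q}{2N}.
$$
Since $|h(z)|\le|z|$, the time coordinate of $\bar p_z$ tends to $0$ when $y_z$ stays bounded. So \eqref{e:DV} and the continuity of $\La$ give, almost surely,
\begin{equation}\label{e:F}
F(z;q)=\hh_n(y_z)+\La(y_z,0;\bar q)+o(1),
\end{equation}
uniformly for bounded $y_z$ and for $\bar q$ in a compact subset of $\Hp$. The next lemma takes care of all other $z$.

\begin{lem}[Localization]\label{l:loc}
Fix $T>0$ and sites $q=q_n$ with $\bar q\to(0,T)$. Let $R_n=\max_z\{F(z;q)+|y_z|\}$. Then
$$
\lim_{r\to\infty}\limsup_{n\to\infty}\PP(R_n>r)=0.
$$
\end{lem}

\begin{proof}
We bound the maximum over $z\ge0$, using $\lambda=c+2$ and $\delta=\lambda/(4N)$. For $z\le0$, repeat the argument with $\lambda=-(c+2)$. Throughout, $n$ is large.

\emph{A stationary solution.} Define $G$ on the graph of $h$ by $G(b_0)=0$ and independent increments, which are also independent of the weights. Reading from left to right, an up-step adds an exponential variable of rate $\frac12-\delta$, and a down-step subtracts one of rate $\frac12+\delta$. Extend $G$ above the graph by the recursion \eqref{e:rec}, with the same weights $\omega$.

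Raising a valley to a peak preserves this description of the increments. This is Burke's property \cite{BCS}, and the proof is short. The increments $(-V,U)$ across the valley are replaced by $(U',-V')$, where
$$
(U',V')=\big((U-V)^++\omega,\ (V-U)^++\omega\big)
$$
and $\omega$ is a fresh weight. Now $\min(U,V)$ is exponential of rate 1 and independent of $U-V$. So $(U',V')$ has the law of $(U,V)$, and it is still independent of the other increments.

Let $m=\lfloor N^2\rfloor$ and $q^\pm=q\pm(2m,0)$. Raising finitely many valleys produces a graph through $q^-$, $q$ and $q^+$. Hence $G(q^+)-G(q)$ is a sum of independent increments along $m$ up-steps and $m$ down-steps, and so is $G(q)-G(q^-)$. A step of slope $\pm1$ has mean $(\pm2+4\delta)/(1-4\delta^2)$ and variance at most 5. So both sums have mean $O(N)$ and variance $O(N^2)$, and
\begin{equation}\label{e:incr}
\frac{G(q^\pm)-G(q)}{2N}\quad\text{are tight.}
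\end{equation}

\emph{The boundary values.} Put $S(z)=\max\{G(b_{z-1}),G(b_z),G(b_{z+1})\}$. For every $v$ above the graph,
\begin{equation}\label{e:var}
G(v)=\max_z\{S(z)+L(p_z;v)\}.
\end{equation}
To get ``$\le$'', trace the recursion back from $v$ until it steps from some $p_z$ onto the graph. To get ``$\ge$'', note that $G$ increases along directed steps, so $G(p_z)\ge S(z)+\omega_{p_z}$.

Summing the means of the steps and using $|\hh_n(y)|\le2N|y|$ gives
$$
\frac{\EE G(b_z)}{2N}=\frac{\lambda y_z-\hh_n(y_z)}{1-4\delta^2}=\lambda y_z-\hh_n(y_z)+O(|y_z|/N).
$$
For the centred values $W_z=(G(b_z)-\EE G(b_z))/(2N)$, Kolmogorov's maximal inequality gives
$$
\PP\Big(\max_{|y_z|\le2^j}|W_z|>u+2^{j-2}\Big)\le\frac{5\cdot2^j}{(u+2^{j-2})^2}.
$$
The sum over $j\ge0$ tends to $0$ as $u\to\infty$, so $\sup_z\{|W_z|-|y_z|/2\}$ is tight. Changing $z$ by one changes $\lambda y_z-\hh_n(y_z)$ by $O(1/N)$. There are therefore tight random variables $C_n$ such that
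\begin{equation}\label{e:S}
\Big|\frac{S(z)}{2N}+\hh_n(y_z)-\lambda y_z\Big|\le C_n+|y_z|\qquad\text{for all }z.
\end{equation}

\emph{The exit point is tight.} Let $z^*$ be a maximizer in \eqref{e:var} for $v=q$. Fix $M>0$ and let $z=\lfloor2N^2M\rfloor$. If $y_{z^*}>M$, then \eqref{e:var} and Lemma \ref{l:cross} give
$$
G(q^+)-G(q)\ \ge\ L(p_{z^*};q^+)-L(p_{z^*};q)\ \ge\ L(p_z;q^+)-L(p_z;q).
$$
By \eqref{e:F}, the right side divided by $2N$ converges to
$$
\La(M,0;1,T)-\La(M,0;0,T).
$$
By (L2) this equals $2M/T+O(\sqrt M)$, which tends to infinity with $M$. The left side divided by $2N$ is tight by \eqref{e:incr}, and it does not depend on $M$. Hence $\limsup_n\PP(y_{z^*}>M)\to0$ as $M\to\infty$. The same argument with $q^-$ handles $y_{z^*}<-M$. So $y_{z^*}$ is tight.

\emph{Conclusion.} Set
$$
\Gamma_n=\frac{S(z^*)}{2N}+F(z^*;q)=\max_z\Big\{\frac{S(z)}{2N}+F(z;q)\Big\}.
$$
Apply \eqref{e:F} and \eqref{e:S} at $z^*$. The terms $\hh_n(y_{z^*})$ cancel, so $\Gamma_n$ is tight. For $z\ge0$, \eqref{e:S}, (H2) and $\lambda=c+2$ give $S(z)/(2N)\ge y_z-c-C_n$. Therefore
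$$
\max_{z\ge0}\{F(z;q)+y_z\}\le\Gamma_n+c+C_n,
$$
and the right side is tight.
\end{proof}

\subsection{Scaling limit of the 2nd class particle}

\begin{proof}[Proof of Theorem \ref{t:main}]
The assertions about $I$ were proved in Section \ref{s:int}. Fix $0<a<b<T$ and $r>0$, and take $q$ and $R_n$ from Lemma \ref{l:loc}. We show that almost surely
\begin{equation}\label{e:goal}
\mathbf 1\{R_n\le r\}\,\sup_{t\in[a,b]}|\XX^n(t)-I(t)|\to0.
\end{equation}
Letting $r\to\infty$ and using Lemma \ref{l:loc}, we see that the supremum tends to $0$ in probability, which proves the theorem.

Fix a sample for which the preceding almost sure statements hold. All limits below are along an arbitrary sequence of indices with $R_n\le r$.

\emph{Step 1: roots.} Let $v=v_n$ be sites with $\bar v\to(x,t)$, where $0<t<T$. They lie above the graph for large $n$. We claim that $y_{Z(v)}$ is bounded, that its limit points lie in $A(x,t)$, and that $g(v)=2k_v+O(N)$.

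Take $y\in A(x,t)$. By (H1) there are integers $z_n$ with $y_{z_n}\to y$ and $\hh_n(y_{z_n})\to\hh(y)$, since rounding to the lattice changes $\hh_n$ by at most $1/N$. So \eqref{e:F} gives
\begin{equation}\label{e:lower}
\liminf F(Z(v);v)\ge\lim F(z_n;v)=H(x,t).
\end{equation}
In the other direction, concatenating paths gives $L(p_z;q)\ge L(p_z;v)+L(v+(1,1);q)$. By \eqref{e:DV} and $R_n\le r$, uniformly in $z$,
\begin{equation}\label{e:upper}
F(z;v)\le r-|y_z|-\La(x,t;0,T)+o(1).
\end{equation}
Together, \eqref{e:lower} and \eqref{e:upper} show that $y_{Z(v)}$ and $F(Z(v);v)=(g(v)-2k_v)/(2N)$ are bounded. If $y'$ is a limit point of $y_{Z(v)}$, then \eqref{e:lower}, \eqref{e:F} and (H1) give $H(x,t)\le\hh(y')+\La(y',0;x,t)$. So $y'\in A(x,t)$, and the claim holds.

\emph{Step 2: the jump chain.} Let $k=k_n$ satisfy $k/N^3\to t\in(0,T)$. We claim that
\begin{equation}\label{e:chain}
\frac{\xi_k}{2N^2}\to I(t),\qquad\frac{\tau_k}{2N^3}\to t.
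\end{equation}
Take $x>I(t)$ and sites $v$ in row $k+1$ with $\bar v\to(x,t)$. By \eqref{e:unique} and \eqref{e:sign}, $A(x,t)\subset(0,\infty)$. By Step 1, the root of $v$ is eventually positive. By Lemma \ref{l:sep}, $\xi_k$ is then to the left of $v$. The case $x<I(t)$ is symmetric, and the first limit follows. For the second, apply Step 1 to $v=(\xi_k,k)$ to get $\tau_k=2k+O(N)$.

\emph{Step 3: real time.} Let $t_n\to t\in[a,b]$, and let $\kappa_n$ be the number of jumps made by time $2N^3t_n$. For small $\eta>0$, apply \eqref{e:chain} to $k^\pm=\lfloor(t\pm\eta)N^3\rfloor$. Eventually $\tau_{k^-}<2N^3t_n<\tau_{k^+}$, so $k^-\le\kappa_n<k^+$. Hence $\kappa_n/N^3\to t$. Now \eqref{e:time} and \eqref{e:chain} give
$$
\XX^n(t_n)=\frac{\xi_{\kappa_n}}{2N^2}\to I(t).
$$
Since $I$ is continuous and $[a,b]$ is compact, this implies \eqref{e:goal}.
\end{proof}

\begin{rem}[The stationary initial condition]
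Suppose the particles are initially placed by fair coin tosses, independently of the dynamics. Then $\hh_n\to B$ in law, and the smallest constant in (H2) is tight by the maximal inequality used above. The origin is almost surely non-polar for a Brownian path, because the sum of two independent Brownian motions is Brownian. Take a Skorokhod coupling of the initial data and these constants along a subsequence, and condition on it. Theorem \ref{t:main} then gives convergence to the interface of the Brownian initial condition.
\end{rem}

\section{Asymptotic direction of the interface}\label{s:dir}

This section proves Theorem \ref{t:dir}. The proof in \cite{RV} uses infinite geodesics, their coalescence and Busemann functions. Here we show directly that $|I(t)|/t$ is almost decreasing. Summing errors over dyadic times is an idea of Newman \cite{Ne}, and a dyadic scheme was used for the 2nd class particle by Mountford and Guiol \cite{MG}. Reading off the law from shear invariance and a concave majorant is the idea of \cite{RV}.

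\subsection{The limit exists}

Below, $C$ is a finite random constant that may change from line to line. Let $t\ge2$ and $t/2\le s<t$, and suppose first that $v=I(t)/t\ge0$.

Since $d(vt,t)=0$, there is a $y\le0$ in $A(vt,t)$. Let a geodesic from $(y,0)$ to $(vt,t)$ pass through $(w,s)$, and write $w=vs-e$. By \eqref{e:inherit} we have $d(w,s)\le0$, so $I(s)\ge w$.

Fix $y_0$ with $\hh(y_0)$ finite. As $y$ is a maximizer,
$$
\hh(y)+\La(y,0;w,s)+\La(w,s;vt,t)\ge\hh(y_0)+\La(y_0,0;vt,t).
$$
Apply (L2) to the three landscape terms, use $\hh\le b$, and cancel $v^2t$. With $m=|y|+|e|$, this gives
$$
2v|y|+\frac{(|y|-e)^2}{s}+\frac{e^2}{t-s}\le C(1+v)t^{1/2}+Cm^{1/2}.
$$
The left side is at least $m^2/(5t)$, so $m\le C(1+v)t^{3/4}$. Hence $I(s)/s\ge v-C(1+v)t^{-1/4}$.

The case $I(t)<0$ is the mirror image. In both cases the function $u(t)=1+|I(t)|/t$ satisfies
$$
u(s)\ge(1-Ct^{-1/4})\,u(t)\qquad\text{for }t/2\le s\le t.
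$$
Iterating along $t,t/2,t/4,\dots$ gives $u(s)\ge(1-Cs^{-1/4})\,u(t)$ for all large $s$ and all $t\ge s$. So $u$ has a finite limit. Since $I$ is continuous, $I(t)/t$ also has a finite limit, which we call $D$.

\subsection{The law of the limit}

Let $B_t(y)=\La(y,0;0,t)-\La(0,0;0,t)+y^2/t$. We use three further standard facts.
\begin{itemize}
\item As processes in $y$, $\La(y,0;vt,t)$ and $\La(y,0;0,t)+2vy-v^2t$ have the same law \cite[Lemma 10.2]{DOV}.
\item As $t\to\infty$, $B_t\to B$ in law, uniformly on compact sets. This is \cite[Corollary 4.2]{CH} after rescaling.
\item There is a constant $K$ with $\EE|B_t(y)-B_t(y')|^4\le K|y-y'|^2$ for all $t,y,y'$. By scaling one may take $t=1$. The bound then follows from the two-point tail bound \cite[Lemma 10.4]{DOV} when $|y-y'|\le1$, and from the Tracy--Widom marginals otherwise.
\end{itemize}
By Kolmogorov's criterion, the last fact gives $\EE\sup_{|y|\le r}|B_t(y)|\le K'\sqrt r$. Summing over dyadic $r$, we get, uniformly in $t$,
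\begin{equation}\label{e:sub}
\EE\sup_{|y|\ge r}\frac{|B_t(y)|}{|y|}\le K''r^{-1/2}.
\end{equation}

Fix $v\in\R$. Write $\Delta(f)=\sup_{y\ge0}f(y)-\sup_{y\le0}f(y)$, and set
$$
f_t(y)=\hh(y)+2vy+B_t(y)-y^2/t,\qquad f(y)=\hh(y)+2vy+B(y).
$$
By the first fact, $d(vt,t)$ has the law of $\Delta(f_t)$.

Consider $\limsup\,(\hh(y)+2vy)/|y|$ at each end of the line, and exclude the at most two values of $v$ for which one of these is zero. On a side where it is negative, \eqref{e:sub} shows that the supremum of $f_t$ is attained at a tight location. On a side where it is positive, the supremum of $f$ is infinite, and that of $f_t$ tends to infinity in probability by local convergence. The decay of $\hh$ makes at least one side negative. Hence
\begin{equation}\label{e:Delta}
\Delta(f_t)\to\Delta(f)\quad\text{in law on }[-\infty,\infty].
\end{equation}

Let $\phi=\cm(\hh+B)$, which is finite near $0$. Then $\cm(f)(y)=\phi(y)+2vy$, and this function has the same supremum as $f$.

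Suppose $\phi$ has a corner at $0$. For some rational $v$ and some $\eta>0$ we then have $f(y)\le\phi(0)-\eta|y|$ and $\sup f=\phi(0)$. By upper semicontinuity, $0$ maximizes $f$. This has probability zero, by non-polarity and the Cameron--Martin theorem. So $D_*=-\phi'(0)/2$ exists almost surely.

If $D_*<v$, then $\cm(f)$ has positive slope at $0$. So $\sup_{y\le0}f\le\phi(0)<\sup f$, which means $\Delta(f)>0$. By \eqref{e:Delta},
$$
\PP(D_*<v)\le\PP(\Delta(f)>0)\le\liminf_{t\to\infty}\PP(I(t)<vt)\le\PP(D\le v).
$$
In the same way, $\PP(D_*>v)\le\PP(D\ge v)$. So the distribution functions of $D$ and $D_*$ agree outside a countable set, and the two laws are equal. \qed

\begin{thebibliography}{99}

\bibitem{ACH} A. Aggarwal, I. Corwin and M. Hegde. KPZ fixed point convergence of the ASEP and stochastic six-vertex models. arXiv:2412.18117.

\bibitem{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11 (2006), 1094--1132.

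\bibitem{CG} E. Cator and P. Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. \emph{Ann. Probab.} 34 (2006), 1273--1295.

\bibitem{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014), 441--508.

\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022), 201--285.

\bibitem{DV} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

\bibitem{FMP} P. A. Ferrari, J. B. Martin and L. P. R. Pimentel. A phase transition for competition interfaces. \emph{Ann. Appl. Probab.} 19 (2009), 281--317.

\bibitem{FP} P. A. Ferrari and L. P. R. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005), 1235--1254.

\bibitem{FGN} P. L. Ferrari, P. Ghosal and P. Nejjar. Limit law of a second class particle in TASEP with non-random initial condition. arXiv:1710.02323.

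\bibitem{FN} P. L. Ferrari and P. Nejjar. The second class particle process at shocks. arXiv:2309.09570.

\bibitem{MG} T. Mountford and H. Guiol. The motion of a second class particle for the TASEP starting from a decreasing shock profile. \emph{Ann. Appl. Probab.} 15 (2005), 1227--1259.

\bibitem{Ne} C. M. Newman. A surface view of first-passage percolation. \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.

\bibitem{Pi} L. P. R. Pimentel. Local behavior of Airy processes. arXiv:1704.01903.

\bibitem{RV} M. Rahman and B. Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.

\bibitem{Ro} H. Rost. Non-equilibrium behaviour of a many particle process: density profile and local equilibria. \emph{Z. Wahrsch. Verw. Gebiete} 58 (1981), 41--53.

\end{thebibliography}
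\end{document}
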